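\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rr}{\operatorname{rr}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\sym}{\mathfrak s}
\newcommand{\proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}\par\noindent}

\begin{document}
\title{Defects of Algebraic Function Fields: Uniform Elimination,
Optimal Degree Bounds and the Range of Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
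Kuhlmann and Naseem showed that the {\it defect} of a valued function
field without transcendence defect is finite and is eliminated by a
finite extension of the ground field, which depends on the valuation. We
construct one extension that works for all valuations that are monomial
in a given transcendence basis. It also eliminates all other
ramification. Its degree is at most $C^{D^n}$, where $n$ is the
transcendence degree, $D$ bounds the degrees of the defining equations,
and $C$ depends only on $n$ and the degree of the function field over
the rational subfield. The exponent $D^n$ is optimal, and for the defect
of extensions of degree $p$ we find the exact bound. We also determine
all ground fields over which finiteness of the defect characterizes the
function fields without transcendence defect.
\end{abstract}

\section{Introduction}
We use the notation of [KN]. Thus $vK$ and $Kv$ are the value group and
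the residue field of a valued field $(K,v)$, the residue of $a$ is $av$,
and $\tilde K$ is the algebraic closure of $K$. Henselizations $K^h$ are
formed inside a fixed algebraically closed valued field. The
\textbf{defect} of a finite extension $(L|K,v)$ is
\[
d(L|K,v)\>=\>\frac{[L^h:K^h]}{(vL:vK)[Lv:Kv]}\;,
\]
and we call the extension \textbf{defectless} if this number is $1$.

A \textbf{function field} is a finitely generated extension of positive
transcendence degree. The \textbf{transcendence defect} of a valued
function field $(F|K,v)$ is the nonnegative integer
$\trdeg F|K-\trdeg Fv|Kv-\rr vF/vK$, where $\rr$ is the rational rank.
It vanishes if and only if there is a \textbf{valuation transcendence
basis}, that is, a transcendence basis $T=\{t_1,\ldots,t_n\}$ such that
\begin{equation}\label{mono}
v\sum_{\alpha}c_\alpha T^\alpha\>=\>\min_\alpha\,(vc_\alpha+\alpha\cdot\gamma)
\qquad(c_\alpha\in K),\qquad\mbox{where }\gamma=(vt_1,\ldots,vt_n).
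\end{equation}
Such a basis is \textbf{standard} if some of its elements have values
that are rationally independent over $vK$, while the others have value
$0$ and residues that are algebraically independent over $Kv$. For an
arbitrary valued function field we put
\[
d(F|K,v)\>:=\>\sup_T\,d(F|K(T),v)\>,
\]
with $T$ ranging over all transcendence bases. Our starting point is the
main theorem of Kuhlmann and Naseem.

\begin{theorem}[{[KN, Theorem 1.5]}]\label{KN}
Let $(F|K,v)$ be a valued function field without transcendence defect.
Then $d(F|K,v)=d(F|K(T),v)<\infty$ for each standard valuation
transcendence basis $T$. There is a finite extension $K'|K$ such that
$d(L.F|L,v)=1$ for all algebraic extensions $L|K'$, and
$d(F|K,v)=d(L|K,v)/d(L.F|F,v)$ for all finite ones.
\end{theorem}

Special cases go back to Ohm [O] and Khanduja [Kh]. In [KN] the theorem
is stated for fields that have the same henselization as a function
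field. As the defect only depends on henselizations, we lose nothing by
working with function fields. The field $K'$ is obtained there by
descent from $\tilde K$, using the Generalized Stability Theorem of
[K2]. It depends on $v$, and the proof gives no bound for its degree.

We will choose $K'$ before any valuation is given. Take a function field
$F|K$ and a transcendence basis $T$, and set $N=[F:K(T)]$. Write the
characteristic polynomial of $z\in F$ over $K(T)$ as
\[
Z^N-c_1(z)Z^{N-1}+\cdots+(-1)^Nc_N(z)\>.
\]
We say that $z$ has \textbf{height at most $D$} if each $c_i(z)$ lies in
$K[T]$ and has total degree at most $iD$. We say that $F|K(T)$ has
height at most $D$ if it admits a basis of such elements. Clearing
denominators shows that this holds for some integer $D\geq1$.

\begin{theorem}[Uniform Elimination Theorem]\label{main}
For all $n,N\geq 1$ there is an explicit constant $C=C(n,N)$ with the
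following property. Let $F|K$ be a function field with transcendence
basis $T=\{t_1,\ldots,t_n\}$ such that $F|K(T)$ has degree $N$ and
height at most $D$, where $D\geq 1$. Then there is an extension $K'|K$
with
\[
[K':K]\>\leq\>C^{D^n}
\]
such that for every field $L\supseteq K'$, every compositum $L.F$ over
$K$, and every valuation $v$ for which $T$ is a valuation transcendence
basis of $(L.F|L,v)$:
\begin{enumerate}
\item $d(L.F|L,v)=1$,
\item the residue field extension $(L.F)v|Lv$ is separable,
\item $v(L.F)\subseteq vL+\frac1{N!}(\Z vt_1+\cdots+\Z vt_n)$,
\item if $L|K$ is finite, then
$\displaystyle d(F|K,v)=d(F|K(T),v)=\frac{d(L|K,v)}{d(L.F|F,v)}$\,.
\end{enumerate}
\end{theorem}

Here $L$ need not be algebraic over $K$. The valuation may have any rank
and any residue characteristic, and both its restriction to $K$ and the
values $vt_i$ may vary. The theorem applies to every valuation of $F$
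that satisfies (\ref{mono}), and to all its extensions to $K'.F$
(Lemma~\ref{vtb}). In particular, our $K'$ can be used in the formulas
for the completion defect and the defect quotient in [KN, Theorem 1.7].
The dependence of $K'$ on $T$ cannot be removed (Remark~\ref{depT}).

\begin{corollary}\label{inert}
If in Theorem~\ref{main} the basis $T$ is standard for $(L.F|L,v)$, then
$L.F$ lies in the absolute inertia field of $L(T')$ for some standard
valuation transcendence basis $T'$ of $(L.F|L,v)$.
\end{corollary}

Elimination of ramification by a finite extension of constants is the
subject of Epp's theorem [Ep] and of the reduced fibre theorem [BLR].
The passage from assertions 1--3 to Corollary~\ref{inert} follows Knaf
and Kuhlmann [KK, Theorem 3.4]. Uniformity in the values $vt_i$, over a
fixed valued field, has been studied by model theoretic methods. Ducros
[D] showed that the preimage of the standard skeleton stabilizes after a
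finite separable extension. Ducros, Hrushovski, Loeser and Ye [DHLY]
proved finite generation of the tropical functions on it over an
algebraically closed field, and gave a new proof of the Stability
Theorem. These results do not bound the degree of $K'$. For a bound
stated by Alexeev and Knutson over discrete valuation rings, see
Remark~\ref{AK}.

Comparing dimensions of spaces of functions of bounded degree is a
familiar device in this subject (cf.\ [GMP] and the appendix of [DHLY]).
We combine it with the method of Tsen and Lang [L]: the field $K'$ is
built from zeros of finitely many systems of forms that have more
unknowns than equations. These systems do not involve a valuation. The
proof that $(L.F|L(T),v)$ is defectless does not use the Stability
Theorem; in fact, it reproves that theorem for algebraically closed
ground fields.

We have not tried to optimize the constant $C(n,N)$. The dependence on
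$D$, however, is best possible.

\begin{theorem}\label{sharp}
Take $n,D\geq 1$ and a prime $p$, and set $M=\binom{D+n}{n}$.

\smallskip\noindent
a) Suppose that $F=K(T,z)$ has degree $p$ over $K(T)$ and that $z$ has
height at most $D$. Then there is an extension $K'|K$ of degree at most
$p^M$ for which assertion 1 of Theorem~\ref{main} holds whenever $v$ has
residue characteristic $p$.

\smallskip\noindent
b) The bound $p^M$ is attained, already for a single valuation, by
separable function fields $F|K$ of characteristic $0$ and of
characteristic $p$.

\smallskip\noindent
c) For all $n\geq1$ and $N\geq 2$ there is $c>1$ such that for every
large $D$, some function field as in Theorem~\ref{main} requires
$[K':K]\geq c^{D^n}$ for assertion 1.
\end{theorem}

It remains to ask whether the hypothesis ``without transcendence
defect'' in Theorem~\ref{KN} is necessary for the finiteness of the
defect. If $\chara Kv=0$, then all defects are trivial. Otherwise the
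answer depends on the ground field, in the following way.

\begin{theorem}\label{range}
For a valued field $(K,v)$ with $\chara Kv=p>0$, the following are
equivalent:
\begin{enumerate}
\item every valued function field $(F|K,v)$ with $d(F|K,v)<\infty$ is
without transcendence defect,
\item $\chara K=p$, and both $(vK:pvK)$ and $[Kv:(Kv)^p]$ are finite.
\end{enumerate}
If these conditions fail, then there is a valued function field
$(F|K,v)$ with transcendence defect $1$ and $d(F|K,v)=1$.
\end{theorem}

For trivially valued $K$, the implication 2.$\Rightarrow$1.\ is close to
the characterization of Abhyankar valuations through the Frobenius by
Datta and Smith [DS, proof of Theorem 5.1]. We do not classify the
individual function fields of finite defect over the ground fields that
violate condition 2.

Theorems~\ref{main}, \ref{sharp} and \ref{range} are proved in
Sections~\ref{secunif}, \ref{secdeg} and \ref{sectd}, respectively.

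\section{Preliminaries}
General references for valuation theory are [E] and [EP].

\subsection{Defect and valuation independence}
The defect is multiplicative in towers. It is a power of $\chara Kv$ if
this is positive, and it is $1$ otherwise. If $w$ runs through the
extensions of $v$ to a finite extension $E$ of $K$, then
\begin{equation}\label{fund}
[E:K]\>=\>\sum_w d(E|K,w)\,(wE:vK)\,[Ew:Kv]\>.
\end{equation}
A finite separable extension of a valued field with value group $\Z$ is
defectless.

Nonzero elements $b_i$ of a valued extension of $K$ are \textbf{valuation
independent} over $K$ if $v\sum a_ib_i=\min v(a_ib_i)$ for all
$a_i\in K$. There are at most $(vE:vK)[Ev:Kv]$ such elements in $E$.
Hence a finite extension with a valuation independent basis is
defectless.

We write $\sym_1,\ldots,\sym_N$ for the elementary symmetric polynomials
in $N$ variables. The Newton polygon shows that for $x=(x_1,\ldots,x_N)$
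with entries in a valued field,
\begin{equation}\label{newton}
\min_j\, vx_j\>=\>\min_i\,\tfrac1i\,v\,\sym_i(x)\>.
\end{equation}

\subsection{Valuation transcendence bases}
\begin{lemma}\label{vtb}
Let $T$ be a valuation transcendence basis of the valued function field
$(F|K,v)$. Let $L|K$ be algebraic, and extend $v$ to $L.F$ in any way.
Then $T$ is a valuation transcendence basis of $(L.F|L,v)$, and
$d(F|K,v)=d(F|K(T),v)$. If $L|K$ is finite, then
$d(L(T)|K(T),v)=d(L|K,v)$.
\end{lemma}
\begin{proof}
One extension of $v$ from $K(T)$ to $\tilde K(T)$ is given by
(\ref{mono}). All others are conjugate to it under automorphisms of
$\tilde K|K$ fixing $T$, so they have the same form. This proves the
first assertion.

For standard $T$, the other assertions are Theorem~\ref{KN} and
[KN, Lemma 2.21]. In general, let $vt_1,\ldots,vt_r$ be a maximal
subfamily of the $vt_i$ that is rationally independent over $vK$. For
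$j>r$ choose $\nu_j\geq1$, $a_j\in K^\times$ and a Laurent monomial
$\mu_j$ in $t_1,\ldots,t_r$ such that $y_j=a_j\mu_jt_j^{\nu_j}$ has
value $0$. By (\ref{mono}), $T_0=\{t_1,\ldots,t_r,y_{r+1},\ldots,y_n\}$
is a standard valuation transcendence basis. The monomials
$\prod_{j>r}t_j^{i_j}$ with $0\leq i_j<\nu_j$ span $K(T)$ over $K(T_0)$.
They are valuation independent, because their multiples by elements of
$K[T_0]$ involve pairwise disjoint sets of Laurent monomials in $T$. So
$K(T)|K(T_0)$ is defectless, and likewise $L(T)|L(T_0)$. Now both
assertions follow from those for $T_0$ by multiplicativity.
\end{proof}

If $v$ satisfies (\ref{mono}) on $K(T)$, we define its
\textbf{refinement} $v'$ by
\[
v'\sum_\alpha c_\alpha T^\alpha\>=\>
\min_\alpha\,(vc_\alpha+\alpha\cdot\gamma\,,\,\alpha)\>\in\>vK(T)\times\Z^n,
\]
with the lexicographic order. This is a valuation on $K(T)$ of the form
(\ref{mono}). Its first component is $v$, and the values $v't_i$ are
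rationally independent over $v'K$.

\subsection{Zeros of forms}
We use B\'ezout's inequality over an arbitrary field. If a hypersurface
of degree $\ell$ does not contain the integral projective scheme $Y$ of
positive dimension, then the intersection is nonempty, its components
have dimension $\dim Y-1$, and their degrees add up to at most
$\ell\deg Y$.

\begin{lemma}\label{zeros}
A system of $q$ forms of degree $\ell$ over $K$ in more than $q$
variables has a nontrivial zero in an extension of $K$ of degree at most
$\ell^q$.
\end{lemma}
\begin{proof}
We may assume that there are $q+1$ variables. Starting with
$Y_0=\mathbb P^q_K$, we construct integral closed subschemes $Y_i$ of
dimension $q-i$ and degree at most $\ell^i$ on which the first $i$ forms
vanish. If the next form does not vanish on $Y_i$, we intersect $Y_i$
with its zero set. If it does, we intersect with a coordinate hyperplane
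that does not contain $Y_i$. In both cases, $Y_{i+1}$ is a component of
the intersection. Then $Y_q$ is a closed point of degree at most
$\ell^q$.
\end{proof}

For $\ell=N!$ and a parameter $\lambda$, consider the following form of
degree $\ell$ in $N$ variables:
\[
E_\lambda\>=\>\sum_{i=1}^N\lambda^{i-1}\,\sym_i^{\,\ell/i}\;.
\]

\begin{lemma}\label{generic}
Let $\kappa$ be an algebraically closed field, $U\subseteq\kappa^N$ a
subspace of dimension $r$, and $S\subseteq\kappa$ a set with at least
$N\ell^N$ elements. Then there are $\lambda_1,\ldots,\lambda_r\in S$
such that $E_{\lambda_1},\ldots,E_{\lambda_r}$ have no common zero in
$U\setminus\{0\}$.
\end{lemma}
\begin{proof}
Suppose that $i<r$ and that the zero set of
$E_{\lambda_1},\ldots,E_{\lambda_i}$ in $\mathbb P(U)$ has pure
dimension $r-1-i$. It has at most $\ell^i$ components. Choose a point
$x$ on each of them. The $\sym_j(x)$ do not all vanish, so
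$E_\lambda(x)=0$ holds for at most $N-1$ values of $\lambda$. Hence for
some $\lambda_{i+1}\in S$, the form $E_{\lambda_{i+1}}$ vanishes on no
component, and the dimension drops. After $r$ steps the zero set is
empty.
\end{proof}

\section{Uniform elimination of the defect}\label{secunif}
In this section, $F|K$, $T$, $n$, $N$ and $D$ are as in
Theorem~\ref{main}, and $z_1,\ldots,z_N$ is a basis of $F|K(T)$
consisting of elements of height at most $D$. We set
\[
\ell=N!\,,\qquad m=nND\,,\qquad Q=N\ell^N.
\]

\subsection{The construction of $K'$}\label{seccon}
For a field $L\supseteq K$, we regard $T$ as a set of indeterminates
over $L$ and put
\[
A_L\>=\>F\otimes_{K(T)}L(T)\>.
\]
This is an $L(T)$-algebra with basis $z_1,\ldots,z_N$. Every compositum
$L.F$ in which $T$ is algebraically independent over $L$ is a residue
field of $A_L$. The coefficients $c_i(f)$ of the characteristic
polynomial are defined for all $f\in A_L$.

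Let $\Omega$ be an algebraic closure of $L(T)$. Let
$\sigma_1,\ldots,\sigma_N$ be the $K(T)$-embeddings of $F$ in $\Omega$,
each repeated as often as the inseparable degree of $F|K(T)$ indicates.
We extend them $\tilde L(T)$-linearly to $A_{\tilde L}$ and write
$\sigma f=(\sigma_1f,\ldots,\sigma_Nf)$. Then
\[
c_i(f)\>=\>\sym_i(\sigma f)\>.
\]
Indeed, this is a polynomial identity in the coordinates of $f$ that
holds on $F$, and $K(T)$ is infinite. An element $f$ is nilpotent if and
only if $\sigma f=0$.

For a nonempty set $I\subseteq\{1,\ldots,N\}$, consider the element
\begin{equation}\label{genel}
f\>=\>\sum_{j\in I}\;\sum_{\alpha\in\N^n,\ |\alpha|\leq m}
X_{j,\alpha}\,T^\alpha z_j
\end{equation}
with indeterminate coefficients $X_{j,\alpha}$. Then $c_i(f)$ is a form
of degree $i$ in the $X_{j,\alpha}$. Its coefficients lie in $K(T)$ and
are sums of products of $i$ conjugates of elements $T^\alpha z_j$. These
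conjugates are integral over $K[T]$. By (\ref{newton}), they have value
at least $-(m+D)$ under any extension of the valuation $-\deg$. So
$c_i(f)$ is a polynomial in $T$ of degree at most $i(m+D)$. Consequently,
for $\lambda\in\tilde K$,
\[
P_\lambda(f)\>:=\>\sum_{i=1}^N\lambda^{i-1}c_i(f)^{\ell/i}\>=\>E_\lambda(\sigma f)
\]
is a polynomial in $T$ of degree at most $\ell(m+D)$, whose coefficients
are forms of degree $\ell$ in the $X_{j,\alpha}$ over $K(\lambda)$.

Let $\Lambda\subset\tilde K$ be the set of roots of
$(Z^Q-1)(Z^{Q+1}-1)$. No prime divides both $Q$ and $Q+1$. So under
every valuation of $\tilde K$, the elements of $\Lambda$ have at least
$Q$ distinct residues.

A \textbf{pattern} $\pi$ consists of a set $I\subseteq\{1,\ldots,N\}$
with $r+1$ elements, where $0\leq r<N$, and of $r$ pairs
$(\rho,\lambda)\in(\Z/\ell\Z)^n\times\Lambda$. There are at most
$\Pi:=2^N(3Q\ell^n)^N$ patterns. To $\pi$ we attach the following
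condition on the element (\ref{genel}):
\begin{equation}\label{system}
\begin{array}{l}
\mbox{for each pair $(\rho,\lambda)$ of $\pi$, no monomial $T^\alpha$}\\
\mbox{with $\alpha\equiv\rho$ modulo $\ell$ occurs in $P_\lambda(f)$.}
\end{array}
\end{equation}

\begin{lemma}\label{solve}
Condition (\ref{system}) has a nonzero solution $b_\pi$ whose
coefficients lie in an extension of $K(\Lambda)$ of degree at most
$\ell^{\,N(m+D+1)^n}$.
\end{lemma}
\begin{proof}
Take $\rho$ with entries in $\{0,\ldots,\ell-1\}$. The exponents
concerned are $\alpha=\rho+\ell\beta$ with $\beta\in\N^n$ and
$|\beta|\leq m+D$. So (\ref{system}) consists of at most
$r\binom{m+D+n}{n}\leq N(m+D+1)^n$ forms of degree $\ell$, in
$(r+1)\binom{m+n}{n}$ unknowns. For $1\leq r<N$ we have
\[
\frac{\binom{m+D+n}{n}}{\binom{m+n}{n}}
=\prod_{i=1}^n\Bigl(1+\frac{D}{m+i}\Bigr)
<\Bigl(1+\frac1{nN}\Bigr)^n<e^{1/N}<\frac N{N-1}\leq\frac{r+1}r\;.
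\]
Hence there are more unknowns than equations, as is also clear for
$r=0$. Now apply Lemma~\ref{zeros}.
\end{proof}

We fix one solution $b_\pi$ for each pattern. Let $K'$ be generated over
$K(\Lambda)$ by the coefficients of all $b_\pi$, together with an
$\ell$-th root of each coefficient of each polynomial $c_i(b_\pi)$. For
a given $\pi$, there are at most $N^{n+1}(m+D+1)^n$ such roots. Since
$m+D+1\leq(nN+2)D$, we obtain
\begin{equation}\label{bound}
[K':K]\>\leq\>C^{D^n}\qquad\mbox{with}\qquad
C\>=\>Q(Q+1)\,\ell^{\,2N^{n+1}(nN+2)^n\,\Pi}\>.
\end{equation}

\subsection{Valuation independent elements}\label{secind}
Now take a field $L\supseteq K'$ and a valuation $v$ on $\Omega$ that
satisfies (\ref{mono}) on $L(T)$. By Lemma~\ref{vtb}, it also satisfies
(\ref{mono}) on $\tilde L(T)$. For $f\in A_{\tilde L}$ we put
\begin{equation}\label{defu}
uf\>:=\>\min_j\,v\sigma_jf\>=\>\min_i\,\tfrac1i\,v\,c_i(f)\>.
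\end{equation}
This value is infinite exactly when $f$ is nilpotent. Let $N'$ be the
dimension over $L(T)$ of $A_L$ modulo its nilradical. All $b_\pi$ lie in
$A_L$.

\begin{proposition}\label{key}
Among the $b_\pi$ there are $N'$ elements $b_1,\ldots,b_{N'}$, none of
them nilpotent, such that
\begin{equation}\label{indep}
u\sum_ia_ib_i\>=\>\min_i\,(va_i+ub_i)\qquad\mbox{for all }a_i\in\tilde L(T).
\end{equation}
\end{proposition}
\begin{proof}
By the second expression in (\ref{defu}), $u$ only depends on the
restriction of $v$ to $\tilde L(T)$. If we replace this restriction by
its refinement, then the new $u$ has the old one as its first component.
Projection onto the first component commutes with minima, so
(\ref{indep}) for the refinement implies (\ref{indep}) for $v$. We may
therefore assume that the entries of $\gamma$ are rationally independent
over $v\tilde L$.

Let $\kappa=\Omega v$. Fix $\tau_i\in\Omega$ with $\tau_i^\ell=t_i$. If
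$f$ is not nilpotent, then by (\ref{defu}) we can write
\[
uf\>=\>v(c\,\tau^\alpha)\qquad\mbox{with }c\in\tilde L^\times,\ \alpha\in\Z^n,
\]
and $\alpha$ is unique. We call $\alpha$ modulo $\ell$ the
\textbf{class} of $f$. The residue of the vector
$\sigma f/(c\,\tau^\alpha)$ is a nonzero vector $\lv(f)\in\kappa^N$,
which is determined up to a factor in $\kappa^\times$.

\smallskip\noindent
\underline{Step 1:} Suppose that $b=b_\pi$ is not nilpotent and has
class $\rho$, and that $(\rho,\lambda)$ is a pair of $\pi$. We claim
that
\begin{equation}\label{vanish}
E_{\lambda v}(\lv(b))\>=\>0\>.
\end{equation}
With $c$ and $\alpha$ chosen for $b$ as above, we have
\[
P_\lambda(b)\>=\>c^\ell\,T^\alpha\,E_\lambda\bigl(\sigma b/(c\,\tau^\alpha)\bigr)\>.
\]
If (\ref{vanish}) fails, then $vP_\lambda(b)=\ell vc+\alpha\cdot\gamma$.
By (\ref{mono}) and rational independence, the monomial $T^\alpha$ then
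occurs in $P_\lambda(b)$. This contradicts (\ref{system}).

\smallskip\noindent
\underline{Step 2:} For each $\rho\in(\Z/\ell\Z)^n$, let
$U_\rho\subseteq\kappa^N$ be spanned by the vectors $\lv(b_\pi)$, where
$b_\pi$ runs through all our solutions that are not nilpotent and have
class $\rho$. We claim that
\[
r\>:=\>\sum_\rho\dim U_\rho\>\geq\>N'.
\]
Suppose that $r<N'$. Then there is a set $I$ with $r+1$ elements such
that the $z_j$, $j\in I$, are $L(T)$-linearly independent modulo the
nilradical of $A_L$. For each $\rho$, Lemma~\ref{generic} yields
$\dim U_\rho$ elements $\lambda\in\Lambda$ such that the forms
$E_{\lambda v}$ have no common zero in $U_\rho\setminus\{0\}$. The set
$I$ and these $r$ pairs $(\rho,\lambda)$ form a pattern $\pi$.

The element $b_\pi$ is a nontrivial $L(T)$-linear combination of the
$z_j$, $j\in I$, so it is not nilpotent. Let $\rho$ be its class. Then
$\lv(b_\pi)\in U_\rho\setminus\{0\}$ by the definition of $U_\rho$. By
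Step 1, all forms chosen for $\rho$ vanish at this vector, a
contradiction.

\smallskip\noindent
\underline{Step 3:} By Step 2, we can choose $b_1,\ldots,b_{N'}$ among
the non-nilpotent $b_\pi$ such that within each class, the vectors
$\lv(b_i)$ are linearly independent. Write
$ub_i=v(c_{(i)}\tau^{\alpha_i})$ with $c_{(i)}\in\tilde L^\times$. Take
$a_i\in\tilde L(T)$, not all zero, and let $J$ be the set of indices at
which $va_i+ub_i$ is minimal. For $i\in J$ write
\[
a_i=a_i'\,T^{\beta_i}(1+\varepsilon_i)\qquad\mbox{with }
a_i'\in\tilde L^\times,\ \beta_i\in\Z^n,\ v\varepsilon_i>0\>.
\]
By rational independence, neither $\alpha:=\alpha_i+\ell\beta_i$ nor
$v(a_i'c_{(i)})$ depends on $i\in J$. In particular, the $b_i$ with
$i\in J$ all have the same class. Let $c$ be one of the elements
$a_i'c_{(i)}$, $i\in J$. The residue of
$\sigma(\sum a_ib_i)/(c\,\tau^\alpha)$ is a linear combination of the
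vectors $\lv(b_i)$, $i\in J$, with nonzero coefficients. Hence it is not
zero, and this is (\ref{indep}).
\end{proof}

\subsection{Defect, value group and residue field}
\proofof{Theorem~\ref{main}}
We take the field $K'$ of Section~\ref{seccon}; its degree is bounded in
(\ref{bound}). Given $L$, $L.F$ and $v$, we extend $v$ to an algebraic
closure $\Omega$ of $L.F$ and take $u$ and $b_1,\ldots,b_{N'}$ as in
Section~\ref{secind}. By (\ref{indep}), the $b_i$ form a basis of $A_L$
modulo its nilradical.

Let $W$ be the set of the maps $v\circ\sigma_j$ on $A_L$. Its elements
correspond bijectively to the extensions of $v$ from $L(T)$ to the
various residue fields of $A_L$. We write $d_w$, $e_w$, $f_w$ for the
defect, ramification index and inertia degree of $w\in W$, and
$w_0\in W$ for the given valuation of $L.F$. On $A_L$ we have
$u=\min_{w\in W}w$.

For $\delta\in v\Omega$ and $w\in W\cup\{u\}$, put
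\[
G_\delta(w)\>=\>\{f\in A_L\mid wf\geq\delta\}\,/\,\{f\in A_L\mid wf>\delta\}\>.
\]
This is a vector space over $L(T)v$. The natural map
\begin{equation}\label{gr}
G_\delta(u)\>\longrightarrow\>\bigoplus_{w\in W}G_\delta(w)
\end{equation}
is injective. Up to isomorphism, it only depends on the coset of
$\delta$ modulo $vL(T)$. Let $R$ be a set of representatives of these
cosets. For $w\in W$, we have $\sum_{\delta\in R}\dim G_\delta(w)=e_wf_w$.
After multiplication by suitable elements of $L(T)$, the $b_i$ have
$u$-values in $R$. By (\ref{indep}), they then give $N'$ linearly
independent elements of $\bigoplus_{\delta\in R}G_\delta(u)$. Using
(\ref{fund}), we obtain
\[
N'\>\leq\>\sum_{\delta\in R}\dim G_\delta(u)\>\leq\>\sum_{w\in W}e_wf_w
\>\leq\>\sum_{w\in W}d_we_wf_w\>=\>N'.
\]
So these are all equalities. It follows that every $d_w$ is $1$, that
(\ref{gr}) is bijective for every $\delta$, and that
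$G_\delta(u)\neq0$ only if $\delta\in ub_i+vL(T)$ for some $i$.

\smallskip\noindent
\underline{Assertions 1 and 4:} We have shown that $d(L.F|L(T),v)=1$. By
Lemma~\ref{vtb}, this is assertion 1. If $L|K$ is finite, then the same
lemma and multiplicativity give
\[
d(L.F|F,v)\cdot d(F|K(T),v)\>=\>d(L.F|L(T),v)\cdot d(L(T)|K(T),v)\>=\>d(L|K,v)
\]
and $d(F|K(T),v)=d(F|K,v)$. This is assertion 4.

\smallskip\noindent
\underline{Assertion 3:} If $\delta\in v(L.F)$, then
$G_\delta(w_0)\neq0$ and hence $G_\delta(u)\neq 0$. So
$\delta\in ub_i+vL(T)$ for some $i$. By (\ref{defu}) and (\ref{mono}),
$ub_i=\frac1j(va+\alpha\cdot\gamma)$ for some $j\leq N$, some
$\alpha\in\N^n$ and some coefficient $a$ of $c_j(b_i)$. As $K'$ contains
an $\ell$-th root of $a$ and $j$ divides $\ell$, we have
$\frac1jva\in vL$. The assertion follows.

\smallskip\noindent
\underline{Assertion 2:} Suppose that $\chara Lv=p>0$ and that
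$(L.F)v|Lv$ is not separable. Then $(L.F)v$ and $(Lv)^{1/p}$ are not
linearly disjoint over $Lv$. So there are $h_1,\ldots,h_q\in\tilde L$ of
value $0$, whose residues lie in $(Lv)^{1/p}$ and are linearly
independent over $Lv$, and $\zeta_1,\ldots,\zeta_q\in(L.F)v$, not all
zero, such that
\begin{equation}\label{rel}
\sum_j(h_jv)^p\,\zeta_j^p\>=\>0\>.
\end{equation}
Since (\ref{gr}) is surjective for $\delta=0$, there are $g_j\in A_L$
with $ug_j\geq0$ such that $g_j$ has residue $\zeta_j$ under $w_0$ and
$wg_j>0$ for all $w\neq w_0$. Put $g=\sum_jh_jg_j\in A_{\tilde L}$.

If $v\circ\sigma_i\neq w_0$ on $A_L$, then clearly $v\sigma_ig>0$. If
$v\circ\sigma_i=w_0$, then $\sigma_i$ induces an $Lv$-embedding of
$(L.F)v$ in $\Omega v$. Applying it to (\ref{rel}), we see that again
$v\sigma_ig>0$. Hence $ug>0$.

On the other hand, $v\sum_jh_ja_j=\min_jva_j$ for all $a_j\in L$, by the
choice of the $h_j$. By (\ref{mono}), this extends to $a_j\in L[T]$ and
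then to $a_j\in L(T)$. Write $g_j\equiv\sum_ia_{ij}b_i$ modulo the
nilradical, with $a_{ij}\in L(T)$. Then (\ref{indep}) gives
\[
ug\>=\>\min_i\Bigl(v\sum_jh_ja_{ij}+ub_i\Bigr)\>=\>\min_{i,j}\,(va_{ij}+ub_i)
\>=\>\min_j\,ug_j\>=\>0\>.
\]
This contradiction completes the proof. \qed

\proofof{Corollary~\ref{inert}}
If $T$ is standard, then assertion 3 shows that $v(L.F)/vL$ is free of
finite rank. By assertion 2, the finitely generated extension
$(L.F)v|Lv$ has a separating transcendence basis. Lifting bases of both
kinds, we obtain a standard valuation transcendence basis $T'$ such that
$v(L.F)=vL(T')$ and $(L.F)v|L(T')v$ is separable. By assertion 1,
$(L.F|L(T'),v)$ is defectless. Hence $(L.F)^h|L(T')^h$ is unramified.
\qed

\section{The degree of the constant extension}\label{secdeg}
\subsection{The case of degree $p$}
Here a single system of equations is enough.

\proofof{Theorem~\ref{sharp} a)}
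Consider $f=X\,z-\sum_{|\alpha|\leq D}X_\alpha T^\alpha$. As in
Section~\ref{seccon}, the norm $c_p(f)$ is a polynomial in $T$ of degree
at most $pD$. We require that no monomial $T^{p\alpha}$ occurs in it.
These are $M$ forms of degree $p$ in $M+1$ unknowns. By
Lemma~\ref{zeros}, there is a solution $b\neq 0$ over a field $K'$ with
$[K':K]\leq p^M$.

Take $L$ and $v$ as in Theorem~\ref{main}, with residue characteristic
$p$, and suppose that $d(L.F|L(T),v)>1$. Then $L.F=A_L$ is an immediate
extension of $L(T)$ of degree $p$, to which $v$ extends uniquely. Hence
$b=a(1+\varepsilon)$ with $a\in L(T)^\times$, where all conjugates of
$\varepsilon$ have positive value. Taking norms, we find that
$c_p(b)=a^p(1+\varepsilon')$ with $\varepsilon'\in L(T)$ and
$v\varepsilon'>0$. For the refinement $v'$ of $v$ on $L(T)$, this gives
$v'c_p(b)=p\,v'a$. Comparing second components, we see that some
monomial $T^{p\alpha}$ occurs in $c_p(b)$, a contradiction. So
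$d(L.F|L(T),v)=1$, and Lemma~\ref{vtb} finishes the proof. \qed

\subsection{Lower bounds}
The next example builds on F.~K.~Schmidt's example of an immediate purely
inseparable extension (cf.\ [KN, Example 2.13]).

\begin{example}\label{ex}
Choose $M$ elements $y_\alpha\in\Fp((t))$, indexed by the $\alpha\in\N^n$
with $|\alpha|\leq D$, that are algebraically independent over $\Fp(t)$.
Let $k$ be generated over $\Fp(t)$ by the $y_\alpha^p$, and let $\bar v$
be its $t$-adic valuation. The $y_\alpha$ generate an extension of $k$
of degree $p^M$.

Let $(K,w)$ be a discretely valued field of characteristic $0$ or $p$,
with residue field $k$ and prime element $\varpi$. Choose $a_\alpha\in K$
with residue $y_\alpha^p$, and set
\[
F=K(T,z)\>,\qquad z^p\>=\>\varpi t_1+\sum_{|\alpha|\leq D}a_\alpha T^{p\alpha}\>.
\]
Give $K(T)$ the Gauss extension of $w$ and its residue field $k(T)$ the
Gauss extension of $\bar v$. Let $v=w\circ\bar v$, extended to $F$. Then
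$T$ is a standard valuation transcendence basis. The $w$-residue of $z$
is
\[
\bar z\>=\>\sum_\alpha y_\alpha T^\alpha\>\notin\>k(T)\>.
\]
So $[F:K(T)]=p$, and $z$ has height at most $D$. The extension $F|K$ is
separable, since in characteristic $p$ the elements $z,t_2,\ldots,t_n$
form a separating transcendence basis.

Take $L|K$ with $[L:K]<p^M$ and any extension of $v$ to $L.F$. Then $Lw$
does not contain all $y_\alpha$, so $\bar z\notin Lw(T)$. Therefore
$[L.F:L(T)]=p$, the valuation $w$ extends uniquely,
$w(L.F)=wL(T)$, and $(L.F)w=Lw(T)(\bar z)$. This residue field is purely
inseparable over $Lw(T)$, so $\bar v$ extends uniquely as well. Each
$y_\alpha$ is a limit of elements of $\Fp(t)$, and $\bar vk$ is cofinal
in the value group of $Lw(T)(\bar z)$. So $Lw(T)$ is dense in
$Lw(T)(\bar z)$, and this extension is immediate for $\bar v$.
Altogether, $(L.F|L(T),v)$ is immediate with a unique extension of $v$,
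whence
\[
d(L.F|L,v)\>=\>p\>.
\]
\end{example}

\proofof{Theorem~\ref{sharp} b) and c)}
Part b) is Example~\ref{ex}. For part c), write $N=pN_1$ with $p$ prime.
Take the example with $D_0=\lfloor D/(p-1)\rfloor$ in place of $D$, and
put $F_1=F(\varpi^{1/N_1})$. As $wF=wK$, the extension $F_1|K(T)$ has
degree $N$. Its basis $z^i\varpi^{j/N_1}$, $0\leq i<p$, $0\leq j<N_1$,
consists of elements of height at most $D$. Suppose that $L|K$ is finite
and that $L.F_1|L(T)$ is defectless. For $L_1=L(\varpi^{1/N_1})$, the
extension $L_1.F|L_1(T)$ is then defectless too. By the example,
\[
[L:K]\>\geq\>\frac{[L_1:K]}{N_1}\>\geq\>\frac1{N_1}\,p^{\binom{D_0+n}{n}}.
\]
For large $D$, this is at least $c^{D^n}$ with some $c=c(n,N)>1$. \qed

\begin{remark}\label{AK}
In [AK, Theorem 2.5], a bound depending only on the degree of the
covering is stated for the base change that gives a geometrically
reduced fibre over a discrete valuation ring. No such bound can hold for
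imperfect residue fields. Indeed, in Example~\ref{ex} the extension
$(L.F)w|Lw$ is inseparable whenever $[L:K]<p^M$, since $\bar z$ and the
$T^\alpha$ are linearly independent over $Lw$ but not over $(Lw)^{1/p}$.
\end{remark}

\begin{remark}\label{depT}
In general, no finite extension $K'$ works for all transcendence bases.
Take $y_1,y_2,\ldots\in\Fp((t))$ algebraically independent over
$\Fp(t)$. Let $K=\Fp(t,y_1^p,y_2^p,\ldots)$ and $F=K(x)$. Compose the
$(x^p-y_i^p)$-adic valuation of $F$ with the $t$-adic valuation of its
residue field $K(y_i)$. Then $\{x^p-y_i^p\}$ is a standard valuation
transcendence basis. If $L|K$ is finite and $y_i\notin L$, then
$L(x)|L(x^p-y_i^p)$ is immediate and purely inseparable of degree $p$.
So $K'$ would have to contain every $y_i$.
\end{remark}

\section{Function fields with transcendence defect}\label{sectd}
Throughout this section, $\chara Kv=p>0$.

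\subsection{The case of unbounded defect}
\begin{proposition}\label{growth}
Suppose that $(K,v)$ satisfies condition 2 of Theorem~\ref{range}, and
let $(F|K,v)$ be a valued function field with transcendence defect
$\delta$. Then there are a constant $B$ and transcendence bases $T_j$,
$j\geq0$, such that $d(F|K(T_j),v)\geq p^{\delta j}/B$.
\end{proposition}
\begin{proof}
Lift a transcendence basis of $Fv|Kv$ and a maximal set of values in
$vF$ that are rationally independent over $vK$. This gives an
algebraically independent set $S$, which we complete to a transcendence
basis $S\cup S'$ with $|S'|=\delta$. Put
\[
K_0=K(S)\>,\qquad E=K_0(S')\>,\qquad T_j=S\cup\{s^{p^j}\mid s\in S'\}\>,
\qquad E_j=K(T_j)\>.
\]
Then $E_j=K_0.E^{p^j}$, and $E|E_j$ is purely inseparable of degree
$p^{\delta j}$.

Both $vK_0/vK$ and $K_0v|Kv$ are finitely generated, so $K_0$ also
satisfies condition 2. The group $vE/vK_0$ is torsion, and $Ev|K_0v$ is
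algebraic. Such extensions do not increase the indices in condition 2.
Hence there are a finitely generated subgroup $\Delta\subseteq vE$ and a
finite set $Y\subseteq Ev$ with $vE=\Delta+p\,vE$ and $Ev=(Ev)^p(Y)$.
By iteration, $vE=\Delta+p^jvE$ and $Ev=(Ev)^{p^j}(Y)$ for all $j$.
Since $E_j$ contains $K_0$ and $E^{p^j}$, it follows that
\[
(vE:vE_j)\,[Ev:E_jv]\>\leq\>(vK_0+\Delta:vK_0)\,[K_0v(Y):K_0v]\>=:\>B\><\>\infty\>.
\]
Thus $d(F|E_j,v)\geq d(E|E_j,v)\geq p^{\delta j}/B$.
\end{proof}

\subsection{The case of trivial defect}
We need a construction of the type of MacLane's key polynomials. For
related valuations on rational function fields, see [K1].

Let $(k,v)$ be a valued field of characteristic $p$. Below, $\mu$ runs
through the sequences $(\mu_i)_{i\geq1}$ of integers with
$0\leq\mu_i<p$, almost all zero. We call a sequence $a_1,a_2,\ldots$ in
$k^\times$ \textbf{independent} if the monomials
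$a^\mu=\prod a_i^{\mu_i}$ are valuation independent over $k^p$. This
holds if the values $va_i$ are linearly independent in $vk/pvk$. It also
holds if the $a_i$ are units with $p$-independent residues. It is
preserved when the $a_i$ are multiplied by nonzero $p$-th powers.

Given such a sequence and an indeterminate $x$, we put
\[
x_0=x\,,\qquad x_i=x_{i-1}^p-a_i\,,\qquad
x^{[\mu]}=\prod_{i\geq1}x_{i-1}^{\mu_i}\,,\qquad
\xi_j=\sum_{i=1}^ja_i^{1/p^i},\qquad\gamma_i=\frac{va_i}{p^i}\;.
\]
The polynomial $x_i$ is monic of degree $p^i$ in $x$. So the $x^{[\mu]}$
are monic polynomials, one of each degree. Further,
\begin{equation}\label{xr}
x_r\>=\>x^{p^r}-\sum_{i=1}^ra_i^{p^{r-i}}\>.
\end{equation}

\begin{lemma}\label{constr}
Suppose that $(a_i)$ is independent and $\gamma_1<\gamma_2<\cdots$. Then
$v$ has an extension to $k(x)$ such that:
\begin{enumerate}
\item the $x^{[\mu]}$ are valuation independent over $k$, and
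$vx_{i-1}=va_i/p$,
\item $vk(x)/vk$ is torsion and $k(x)v|kv$ is algebraic,
\item $v(x-\xi_j)=\gamma_{j+1}$ for all $j$,
\item $(vk(x):vk(x^{p^r}))\,[k(x)v:k(x^{p^r})v]=p^r$ for all $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The valuation extends uniquely to the perfect hull of $k$. For $j\geq i$,
\[
x_{i-1}(\xi_j)\>=\>\sum_{q=i}^ja_q^{1/p^{q-i+1}}\>=\>a_i^{1/p}(1+\varepsilon)
\qquad\mbox{with }v\varepsilon>0\>,
\]
because the $\gamma_q$ increase. The elements $(a^\mu)^{1/p}$ are
valuation independent over $k$. Hence for a nonzero polynomial
$f=\sum c_\mu x^{[\mu]}$ and all large $j$,
\[
vf(\xi_j)\>=\>\min_\mu\,\bigl(vc_\mu+\tfrac1p\,va^\mu\bigr)\>.
\]
Taking this eventual value as $vf$, we obtain a valuation on $k(x)$ that
satisfies assertion 1. We also see that $f^p$ differs from
$\sum c_\mu^pa^\mu\in k$ by an element of higher value, which gives
assertion 2.

The unique extension of $v$ to $k^{1/p^\infty}(x)$ is again given by
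eventual values at the $\xi_j$. This proves assertion 3.

Finally, $k(x^{p^r})=k(x_r)$ by (\ref{xr}), and $k[x_r]$ is spanned by
the $x^{[\mu]}$ with $\mu_1=\cdots=\mu_r=0$. So by assertion 1, the
$p^r$ monomials $x^{[\mu]}$ in $x_0,\ldots,x_{r-1}$ are valuation
independent over $k(x_r)$. This proves assertion 4.
\end{proof}

\begin{proposition}\label{nontriv}
Suppose that $\chara K=p$, that $v$ is nontrivial on $K$, and that $K$
contains an independent sequence. Then $v$ has an extension to $F=K(x)$
with transcendence defect $1$ and $d(F|K,v)=1$.
\end{proposition}
\begin{proof}
Multiplying the $a_i$ by $p$-th powers, we arrange that $\gamma_1>0$ and
$\gamma_{i+1}\geq2\gamma_i$. We take the valuation of
Lemma~\ref{constr} for $k=K$; it has transcendence defect $1$. Extend it
to $\tilde F$. Let $H$ be the smallest convex subgroup of $v\tilde F$
containing all $\gamma_i$. The $\gamma_i$ are cofinal in $H$. Let $w$ be
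the coarsening of $v$ belonging to $H$, which may be trivial. We denote
$w$-residues by a bar and the valuation ring of $w$ on $K$ by
$\mathcal O$.

All $a_i$ are $w$-units, so the $x^{[\mu]}$ form an $\mathcal O$-basis of
$\mathcal O[x]$. Their values lie in $H$. By assertion 1 of
Lemma~\ref{constr}, every polynomial in $\mathcal O[x]$ with nonzero
reduction is a $w$-unit. That is, $\bar x$ is transcendental over $Kw$.

Take $y\in F\setminus K$. We have to show that $F|K(y)$ is defectless.
Write $y=G_1(x)/G_2(x)$ with $G_1,G_2\in K[Z]$. Replacing $G_1,G_2$ by
another basis of their $K$-span does not change $K(y)$. So by Gaussian
elimination we may assume that they lie in $\mathcal O[Z]$ and have
linearly independent reductions. Then
$\bar y=\bar G_1(\bar x)/\bar G_2(\bar x)$ is transcendental over $Kw$.

Let $p^r$ be the inseparable degree of $Kw(\bar x)|Kw(\bar y)$. Up to a
factor in $Kw[Z]$, which does not vanish at $\bar x$, the polynomial
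$\bar G_1-\bar y\,\bar G_2$ is irreducible over $Kw(\bar y)$. Hence
$\bar x$ is a root of it of multiplicity $p^r$, and
$\bar y\in Kw(\bar x^{p^r})$.

Let $\Psi$ be the minimal polynomial of $x$ over the henselization
$K(y)^h$ with respect to $v$. Each root $x'$ of $\Psi$ is the image of
$x$ under an automorphism of $\tilde F|K(y)^h$. This automorphism
preserves $v$. It fixes all $\xi_j$, as they are purely inseparable over
$K$. So $v(x'-x)\geq v(x-\xi_j)=\gamma_{j+1}$ for all $j$, which means
that $w(x'-x)>0$. Thus $\bar\Psi=(Z-\bar x)^{\deg\Psi}$. Since the monic
polynomial $\Psi$ divides $G_1-y\,G_2$, we conclude that
\[
[F^h:K(y)^h]\>=\>\deg\Psi\>\leq\>p^r.
\]

On the other hand, $wK(y)=wK$, and
$K(y)w=Kw(\bar y)\subseteq K(x^{p^r})w$. So every nonzero element of
$K(y)$ has the form $g(1+\varepsilon)$ with $g\in K(x^{p^r})$ and
$w\varepsilon>0$, hence also $v\varepsilon>0$. It follows that
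$vK(y)\subseteq vK(x^{p^r})$ and $K(y)v\subseteq K(x^{p^r})v$. By
assertion 4 of Lemma~\ref{constr},
\[
(vF:vK(y))\,[Fv:K(y)v]\>\geq\>p^r.
\]
The two inequalities show that $d(F|K(y),v)=1$.
\end{proof}

\begin{proposition}\label{triv}
Suppose that $\chara K=p$, that $v$ is trivial on $K$, and that
$[K:K^p]$ is infinite. Then $v$ has an extension to $F=K(s,x)$ with
transcendence defect $1$ and $d(F|K,v)=1$.
\end{proposition}
\begin{proof}
Take $p$-independent elements $a'_1,a'_2,\ldots$ of $K$. Apply
Lemma~\ref{constr} to $k=K(s)$ with the $s$-adic valuation and to
$a_i=a'_is^{ip^i}$, for which $\gamma_i=i$. Then $vF=\Z$ and $Fv|K$ is
algebraic, so the transcendence defect is $1$.

Fix $r\geq 0$ and put $k_r=K(s^{p^r})$ and $F_r=k_r(x^{p^r})$. The
elements $a_i^{p^{r-i}}$ for $i\leq r$ and $a_i$ for $i>r$ lie in $k_r$.
Hence $F_r=k_r(x_r)$ by (\ref{xr}), and $k_r[x_r]$ is spanned over $k_r$
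by the $x^{[\mu]}$ with $\mu_1=\cdots=\mu_r=0$. By assertion 1 of
Lemma~\ref{constr}, all products $s^jx^{[\mu]}$ with $0\leq j<p^r$ are
valuation independent over $k_r$. So the $p^{2r}$ products among them
that only involve $s,x_0,\ldots,x_{r-1}$ are valuation independent over
$F_r$. As $[F:F_r]=p^{2r}$, the extension $F|F_r$ is defectless.

Now let $T$ be any transcendence basis, and let $F'$ be the separable
closure of $K(T)$ in $F$. Then $F'$ contains $F_r$ for large $r$, so
$F|F'$ is defectless. The extension $F'|K(T)$ is defectless because it
is separable and $vK(T)\simeq\Z$. Hence $d(F|K(T),v)=1$.
\end{proof}

\proofof{Theorem~\ref{range}}
Proposition~\ref{growth} shows that condition 2 implies condition 1.
Suppose that condition 2 fails. We have to find a function field with
transcendence defect $1$ and defect $1$.

If $\chara K=p$, then $(vK:pvK)$ or $[Kv:(Kv)^p]$ is infinite, so $K$
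contains an independent sequence. In this case Proposition~\ref{nontriv}
or Proposition~\ref{triv} applies.

If $\chara K=0$, take $F=K(s,\exp s)\subset K((s))$. Let $w$ be the
$s$-adic valuation, and extend $v$ to $F$ as the composition of $w$ with
$v$. The transcendence defect is $1$. Let $E=K(T)$ for any transcendence
basis $T$. Then $Ew=Fw=K$ has characteristic $0$, so the extension of
the $w$-henselizations of $E$ and $F$ has degree $(wF:wE)$. The
$v$-henselization of $E$ contains its $w$-henselization. Therefore
\[
[F^h:E^h]\>\leq\>(wF:wE)\>\leq\>(vF:vE)\>,
\]
and $d(F|E,v)=1$. \qed

\end{document}
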